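\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PK}{{\mathcal P}_n(K)}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\Inner}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\av}{av}

\newtheorem{theorem}{Theorem}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title[The sharp order in $L^q$ Tur\'an inequalities]{The sharp order in Tur\'an--Er\H od type inequalities\\ on all convex sets of the plane in $L^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tur\'an and Er\H od asked in 1939 how small the derivative of a polynomial of degree $n$ and norm $1$ can be, if all its zeros lie in a given compact convex set $K$. For the maximum norm the answer is known up to absolute constants: it is $wn/d^2+\sqrt n/d$, where $w$ is the minimal width and $d$ is the diameter of $K$.

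For the $L^q$ norm on the boundary of a general convex domain, Glazyrina and R\'ev\'esz obtained a lower bound of order $n/\log n$. They conjectured that the true order is $n$, and even that $cwn/d^2$ is a lower bound with an absolute constant $c>0$.

We prove both conjectures, for all degrees and all $0<q\le\infty$. In fact, we determine the extremal quantity up to constants independent of $K$, $n$ and $q$. It is of size $wn/d^2+\sqrt n/d$ for $q\ge1$, and of size $wn/d^2+\min(n,\sqrt{n/q})/d$ for $0<q<1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $K\subset\CC$ is a compact convex set with more than one point, and $\Gamma$ is its boundary. Its diameter is $d>0$, and its minimal width, i.e.\ the width of the narrowest strip containing it, is $w\ge0$. We call $K$ a \emph{convex domain} if $w>0$. Otherwise $K$ is a segment, and we regard $\Gamma$ as this segment traversed twice.

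Let $\PK$ be the set of polynomials of exact degree $n\ge1$ with all zeros in $K$. Put $\|p\|_q:=(\int_\Gamma|p|^q|dz|)^{1/q}$ for $0<q<\infty$, and $\|p\|_\infty:=\max_\Gamma|p|$. Our subject is the \emph{inverse Markov factor}
\[
M_{n,q}(K):=\inf_{p\in\PK}M_q(p),\qquad M_q(p):=\frac{\|p'\|_q}{\|p\|_q}.
\]

Tur\'an \cite{Tur} showed that $M_{n,\infty}$ equals $n/2$ for the unit disk and has order $\sqrt n$ for $[-1,1]$. Er\H od \cite{Er} found further domains with order $n$. For every $K$, Levenberg and Poletsky \cite{LP} proved $M_{n,\infty}(K)\ge\sqrt n/(20d)$, and Hal\'asz and R\'ev\'esz (see \cite{Rev}) proved $M_{n,\infty}(K)\ge0.0003\,wn/d^2$. Improving an upper estimate of \cite{Rev}, Komarov \cite{Kom25} showed that these two bounds together are sharp.

\begin{othm}[Levenberg--Poletsky, Hal\'asz--R\'ev\'esz, Komarov]\label{oth:sup}
For all $K$ and $n$,
\[
0.00015\Big(\frac{w}{d^2}\,n+\frac{\sqrt n}{d}\Big)\le M_{n,\infty}(K)\le 28\Big(\frac{w}{d^2}\,n+\frac{\sqrt n}{d}\Big).
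\]
\end{othm}

Integral norms are harder to treat, since $p'/p$ may vanish on $\Gamma$ and information at a maximum point of $|p|$ is no longer enough. For the interval, lower bounds $c_q\sqrt n$ are due to Zhou, see \cite{Zhou} and the references there. For $q\ge1$, Glazyrina and R\'ev\'esz obtained the order $n$ for domains of positive depth, which include the smooth ones \cite{GR1}, and for a generalized Er\H od class \cite{GR2}. To our knowledge, the best lower bound valid for all convex domains has been the following one, from \cite{GR3}.

\begin{othm}[Glazyrina--R\'ev\'esz]\label{oth:nlogn}
If $K$ is a convex domain, $1\le q<\infty$ and $n\ge n_0(K)$, then
\[
M_{n,q}(K)\ge\frac1{240\,000}\,\frac{w^2}{d^3}\,\frac n{\log n}.
\]
\end{othm}

The same authors later removed the logarithm for polygons \cite{GR4}.

\begin{othm}[Glazyrina--R\'ev\'esz]
If $K$ is a convex polygonal domain and $0<q<\infty$, then $M_{n,q}(K)\ge c(K,q)\,n$ for all large $n$, with some $c(K,q)>0$.
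\end{othm}

In the opposite direction, the following is Corollary 1 of \cite{GGR}, in the form quoted in \cite{GR4}.

\begin{othm}[Glazyrina--Goryacheva--R\'ev\'esz]\label{oth:upper}
If $K$ is a convex domain, $0<q\le\infty$ and $n\ge2(1+1/q)(d/w)^2\log(d/w)$, then $M_{n,q}(K)\le C_q\,wn/d^2$, where $C_q$ depends only on $q$.
\end{othm}

It was conjectured in \cite{GR1}, and again in \cite[Conjecture 1]{GR3}, that $M_{n,q}(K)$ has order $n$ for every convex domain. Conjecture 2 of \cite{GR3} also predicts the dependence on the domain.

\begin{conjecture}[Glazyrina--R\'ev\'esz]
With some absolute constant $c>0$, every convex domain satisfies $M_{n,q}(K)\ge c\,wn/d^2$.
\end{conjecture}

We prove this as part of a full analogue of Theorem \ref{oth:sup}.

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ such that the following holds for every compact convex set $K\subset\CC$ with $d>0$ and every $n\ge1$. If $1\le q\le\infty$, then
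\[
c\Big(\frac{w}{d^2}\,n+\frac{\sqrt n}{d}\Big)\le M_{n,q}(K)\le C\Big(\frac{w}{d^2}\,n+\frac{\sqrt n}{d}\Big).
\]
If $0<q<1$, the same is true with $\min(n,\sqrt{n/q})$ in place of $\sqrt n$ on both sides.
\end{theorem}

Compared with Theorem \ref{oth:nlogn}, the lower bound gains a factor of order $(d/w)\log n$, and neither $n$ nor $q$ is restricted. The constants are effective, but we have not tried to make them numerically good.

The main step is to show that the conjectured inequality holds \emph{pointwise}, outside a set which carries only a small part of $\int_\Gamma|p|^q$. For $0<q<\infty$ write
\[
\Lambda_{n,q}:=\Lambda_{n,q}(K):=\frac{w}{d^2}\,n+\frac1d\min\Big(n,\sqrt{\frac nq}\Big).
\]
In this notation Theorem \ref{th:main} says that $M_{n,q}(K)$ is comparable to $\Lambda_{n,\min(q,1)}$.

\begin{theorem}\label{th:distr}
There is an absolute constant $C$ such that for all $K$ and $n$ as above, all $0<q<\infty$, $p\in\PK$ and $\ep>0$,
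\[
\int_{\{z\in\Gamma\,:\,|p'(z)|<\ep\Lambda_{n,q}|p(z)|\}}|p|^q\,|dz|\le C\ep^{1/4}\int_\Gamma|p|^q\,|dz|.
\]
\end{theorem}

The proof attaches to each $\ze\in\Gamma$ a length $\rho(\ze)$, which measures the thickness of $K$ at $\ze$. At distance $\rho(\ze)$ from $\ze$ on the \emph{outer} normal, $|p'/p|$ is always at least $wn/(32d^2)$ (Section \ref{sec:outside}). Where $\rho$ is small, harmonic measure carries this bound back to $\Gamma$ (Section \ref{sec:arcs}). Where $\rho$ is large but $p'/p$ is small, a reflection in the tangent line shows that $|p|^q$ is much larger on average over a disk inside $K$. Such points contribute little to the boundary integral (Section \ref{sec:reflection}). We never compare $\|p\|_q$ with $\|p\|_\infty$, which is the step responsible for the logarithm in \cite{GR3}.

Several of the ideas have predecessors. That a small value of $p'/p$ on $\Gamma$ forces $|p|$ to grow inside $K$ is the principle behind \cite{Er}, and behind the tilted normal estimate of Hal\'asz and R\'ev\'esz, see \cite{Rev} and \cite[Lemma 4]{GR3}. Our Lemma \ref{l:reflection} is an averaged statement of this kind, with a different proof. On the interval, Komarov \cite{Kom19} derived a Tur\'an type inequality from a bound for the set where $p'/p$ is small. The use of a fractional power in Lemma \ref{l:local} is the classical device of Kolmogorov and Smirnov, cf.\ \cite[Chapters 3 and 4]{Duren}.

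\section{Geometrical preliminaries}\label{sec:geom}

The letters $c,C$ denote positive absolute constants, which may change from line to line. We write $D(z,r)$ for the closed disk, $dA$ for area, $|E|$ for the length of $E\subset\Gamma$, $x^+:=\max(x,0)$ and $\Inner ab:=\Re(a\bar b)$. The mean of $g$ over an arc $I$ (by length) or over a disk $B$ (by area) is denoted by $\av_Ig$ or $\av_Bg$.

We use the following standard facts, see \cite[\S\S1.8, 3.4, 4.2]{Sch}. The perimeter of convex sets is monotone under inclusion. If compact convex sets $K_j$ tend to $K$ in the Hausdorff metric, then their diameters and widths converge, and the arc length measures of $\partial K_j$ converge weakly to that of $\Gamma$. Every $K$ is a limit of convex polygonal domains. It is also a limit of convex domains which have $C^\infty$ boundary and contain $K$ in their interior.

\begin{claim}\label{cl:length}
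We have $2d\le|\Gamma|\le2\pi d$. For all $\xi\in\CC$ and $R>0$,
\[
|\Gamma\cap D(\xi,R)|\le2\pi R,\qquad \int_\Gamma\log^+\frac R{|z-\xi|}\,|dz|\le2\pi R.
\]
\end{claim}

\begin{proof}
The bounds on lengths follow from the monotonicity of the perimeter, as $\Gamma\cap D(\xi,R)$ is part of the boundary of the convex set $K\cap D(\xi,R)$. The integral equals $\int_0^R|\Gamma\cap D(\xi,r)|\,dr/r$.
\end{proof}

The next inequality belongs to the circle of Gabriel's problem on integrals over nested convex curves, surveyed in \cite{Gra}. The case we need has a short direct proof.

\begin{claim}\label{cl:parallel}
Let $K$ be a convex domain and $s(z):=\dist(z,\CC\setminus K)$. For every polynomial $p$ and all $q,a\in(0,\infty)$,
\[
\int_{\{s>a\}}\frac{|p|^q}{s^2}\,dA\le\frac1a\int_\Gamma|p|^q\,|dz|.
\]
\end{claim}

\begin{proof}
Let $\eta>0$ and $V:=(|p|^2+\eta)^{q/2}$. This function is smooth and positive, and it is subharmonic because its logarithm is. It suffices to prove
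\begin{equation}\label{eq:parallel}
\int_Kg(s(z))V(z)\,dA\le\int_0^\infty g(t)\,dt\int_\Gamma V\,|dz|
\end{equation}
for continuous $g\ge0$ with compact support in $(0,\infty)$. Indeed, we may then let $\eta\to0$, and let $g$ increase to $t^{-2}\mathbf 1_{\{t>a\}}$. Both sides of \eqref{eq:parallel} are continuous in $K$, so we may assume that $K$ is a polygon.

Let $r$ be its inradius. For $0\le t<r$ let $K_t$ be the polygon obtained by moving the line of every side inwards by $t$. Thus $\partial K_t=\{s=t\}$ for $t>0$. The function $\Phi(t):=\int_{\partial K_t}V|dz|$ is continuous on $[0,r)$. At a vertex $v$ of $K_t$ with interior angle $\gamma_v<\pi$, both adjacent sides shorten at speed $\cot(\gamma_v/2)>0$. Hence, except at the finitely many $t$ where a side disappears,
\[
\Phi'(t)=-\int_{\partial K_t}\frac{\partial V}{\partial\bnu}\,|dz|-2\sum_v\cot\frac{\gamma_v}2\,V(v)\le-\int_{K_t}\Delta V\,dA\le0,
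\]
where $\bnu$ is the outer normal. So $\Phi(t)\le\Phi(0)$. By the coarea formula the left side of \eqref{eq:parallel} is $\int_0^rg(t)\Phi(t)\,dt$, and \eqref{eq:parallel} follows.
\end{proof}

Now let $K$ be a convex domain with $C^\infty$ boundary and outer unit normal $\bnu(\ze)$. For $\ze\in\Gamma$ define
\[
\rho(\ze):=\max\big\{t>0:\ D\big(\ze-t\bnu(\ze),\,t/2\big)\subset K\big\}.
\]
All small $t$ are admissible by smoothness, and $0<\rho(\ze)\le w\le d$. The function $\rho$ is upper semicontinuous, hence Borel. We say that $K$ is in \emph{standard position} at $\ze$ if $\ze=0$ and $\bnu(\ze)=-i$, so that $K$ lies in the closed upper half-plane. This can be achieved by a rigid motion.

\begin{claim}\label{cl:wedge}
Let $K$ be in standard position at $\ze$, and suppose that $\rho:=\rho(\ze)<w/8$. Then, possibly after a reflection in the imaginary axis,
\[
x\le\frac{4d}w\,(y+\rho)\qquad\text{for all } x+iy\in K.
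\]
\end{claim}

\begin{proof}
By maximality, $D(i\rho,\rho/2)$ touches $\Gamma$. Let $e_1+ie_2$ be the outer unit normal at a point of contact. After a reflection we have $e_1\ge0$. The supporting line at this point is tangent to the disk, so
\begin{equation}\label{eq:support}
e_1x+e_2y\le e_2\rho+\rho/2\qquad(x+iy\in K).
\end{equation}
As $0\in K$, we get $e_2\ge-1/2$.

We check that $e_1\ge3w/(8d)$. If $e_2\le1/2$, then even $e_1\ge\sqrt3/2$. If $e_2>1/2$, choose $x+iy\in K$ with $y\ge w$. Since $|x|\le d$, \eqref{eq:support} gives
\[
e_1d\ge-e_1x\ge e_2(y-\rho)-\frac\rho2\ge\frac{7w}{16}-\frac w{16}=\frac{3w}8.
\]
Finally, at every point of $K$, \eqref{eq:support} yields $e_1x\le\frac12y+\frac32\rho\le\frac32(y+\rho)$. Divide by $e_1$.
\end{proof}

\section{The logarithmic derivative on the outer normals}\label{sec:outside}

In Sections \ref{sec:outside}--\ref{sec:reflection} we work under the following assumption, which will be removed by approximation.
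\begin{itemize}
\item[(S)] $K$ is a convex domain with $C^\infty$ boundary, and the zeros $z_1,\dots,z_n$ of $p\in\PK$ lie in $\intt K$.
\end{itemize}
Fix $0<q<\infty$. To make all constants independent of $q$, we absorb it into the notation:
\begin{gather*}
u:=q\log|p|,\qquad W:=e^u=|p|^q,\qquad F(z):=q\,\frac{p'(z)}{p(z)}=q\sum_{j=1}^n\frac1{z-z_j},\\
m:=qn,\qquad \lambda:=\frac w{d^2}\,m.
\end{gather*}
Away from the zeros, $u$ is harmonic and $|\nabla u|=|F|$.

For $\ze\in\Gamma$ and $t\ge0$ put $\ze_t:=\ze+t\bnu(\ze)$. By convexity and (S) we have $\Inner{\ze-z_j}{\bnu(\ze)}>0$. Tur\'an's basic computation therefore gives
\begin{equation}\label{eq:turan}
|F(\ze_t)|\ge\Re\big(\bnu(\ze)F(\ze_t)\big)=q\sum_{j=1}^n\frac{t+\Inner{\ze-z_j}{\bnu(\ze)}}{|\ze_t-z_j|^2}>q\sum_{j=1}^n\frac t{|\ze_t-z_j|^2}.
\end{equation}
In particular,
\begin{equation}\label{eq:crude}
|F(\ze_t)|\ge\frac{mt}{4d^2}\qquad(0\le t\le d).
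\end{equation}

\begin{lemma}\label{l:outside}
For every $\ze\in\Gamma$ we have $|F(\ze_{\rho(\ze)})|\ge\lambda/32$.
\end{lemma}

\begin{proof}
Let $\rho:=\rho(\ze)$. If $\rho\ge w/8$, use \eqref{eq:crude}. Otherwise place $K$ as in Claim \ref{cl:wedge}, so that $\ze_\rho=-i\rho$, and write $v_j:=z_j+i\rho=x_j+it_j$. Then $t_j>0$, $|v_j|\le2d$ and $x_j^+\le4(d/w)t_j$. Hence
\[
|v_j|\le|x_j|+t_j=2x_j^+-x_j+t_j\le\frac{9d}w\,t_j-x_j.
\]
Since $F(-i\rho)=q\sum_j(-x_j+it_j)/|v_j|^2$, we obtain
\[
\frac m{2d}\le q\sum_{j=1}^n\frac{|v_j|}{|v_j|^2}\le\frac{9d}w\,\Im F(-i\rho)+\Re F(-i\rho)\le\frac{10d}w\,|F(-i\rho)|.
\]
Thus $|F(-i\rho)|\ge\lambda/20$ in this case.
\end{proof}

\section{Estimates on short boundary arcs}\label{sec:arcs}

The single value $F(\ze_t)$ controls both $F$ and $u$ on an arc of length $t$ around $\ze$.

\begin{lemma}\label{l:local}
Let $\ze\in\Gamma$ and $0<t\le d$. Let $I\subset\Gamma$ be the open arc of length $t$ with midpoint $\ze$. Then
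\begin{align}
\av_I|F|^{-1/3}&\le C\,|F(\ze_t)|^{-1/3},\label{eq:localF}\\
\sup_Iu&\le\av_Iu+200\,t\,|F(\ze_t)|.\label{eq:localu}
\end{align}
\end{lemma}

\begin{proof}
Let $\Omega:=(\CC\cup\{\infty\})\setminus K$. Let $P(z,\xi)$ be its Poisson kernel with respect to arc length, that is, the normal derivative at $\xi\in\Gamma$ of the Green function with pole $z$, divided by $2\pi$ (see \cite[Chapter II]{GM}). We first show that
\begin{equation}\label{eq:poisson}
P(\ze_t,\xi)\ge c/t\qquad(\xi\in I).
\end{equation}
The domain $\Omega$ contains the open half-plane beyond the tangent at $\xi$. There the Green function of $\Omega$ majorizes that of the half-plane, and both vanish at $\xi$. So $P(\xi_t,\xi)\ge1/(\pi t)$, where $\xi_t=\xi+t\bnu(\xi)$.

The points $\xi_t$ and $\ze_t$ lie on the parallel arc $\{z+t\bnu(z):z\in I\}$. This arc has length at most $(1+2\pi)t$, and all its points are at distance $t$ from $K$. By Harnack's inequality, the positive harmonic function $P(\cdot,\xi)$ satisfies $|\nabla\log P(\cdot,\xi)|\le2/t$ along it. This proves \eqref{eq:poisson} with $c=e^{-2-4\pi}/\pi$.

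Choose $a\in\intt K$ with $|a-\ze|\le t/2$, and put $G(z):=(z-a)F(z)$. This function is holomorphic near $\overline\Omega$, and $G(\infty)=m>0$. Every finite point of $\overline\Omega$ has the form $z=\xi+\tau\bnu(\xi)$ with $\xi\in\Gamma$ and $\tau\ge0$. At such a point
\[
G(z)=\big((z-a)\overline{\bnu(\xi)}\big)\cdot\big(\bnu(\xi)F(z)\big),
\]
and both factors have positive real part, the second one by \eqref{eq:turan}. Hence $G$ omits $(-\infty,0]$ on $\overline\Omega$. The principal branch of $G^{-1/3}$ is therefore holomorphic there, and $\Re\,G^{-1/3}\ge\frac12|G|^{-1/3}$. By the Poisson formula and \eqref{eq:poisson},
\[
\frac c2\av_I|G|^{-1/3}\le\int_\Gamma\Re\big(G(\xi)^{-1/3}\big)P(\ze_t,\xi)\,|d\xi|\le|G(\ze_t)|^{-1/3}.
\]
Since $|G|\le t|F|$ on $I$ and $|G(\ze_t)|\ge t|F(\ze_t)|$, this proves \eqref{eq:localF}.

For \eqref{eq:localu}, put $r_j:=|\ze_t-z_j|\ge t$. For $z\in I$ let
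\[
v_j(z):=\frac{z-\ze_t}{\ze_t-z_j},\qquad R_j(z):=\log|1+v_j(z)|-\Re\,v_j(z).
\]
Then $|z-\ze_t|\le3t/2$, and
\begin{equation}\label{eq:taylor}
u(z)=u(\ze_t)+\Re\big((z-\ze_t)F(\ze_t)\big)+q\sum_{j=1}^nR_j(z).
\end{equation}
From $\log|1+v|^2\le2\Re v+|v|^2$ we get $R_j\le|v_j|^2/2\le2t^2/r_j^2$ on $I$.

We also need a lower bound for the mean of $R_j$. If $r_j\ge3t$, then $|v_j|\le1/2$, so $R_j\ge-|v_j|^2\ge-3t^2/r_j^2$. If $r_j<3t$, then
\[
R_j(z)\ge-\log^+\frac{3t}{|z-z_j|}-\frac32,
\]
and Claim \ref{cl:length} gives $\av_IR_j\ge-6\pi-3/2>-21$. In both cases $\av_IR_j\ge-189\,t^2/r_j^2$.

By \eqref{eq:turan} we have $q\sum_jt^2/r_j^2\le t|F(\ze_t)|$. The linear term in \eqref{eq:taylor} is at most $\frac32t|F(\ze_t)|$ in modulus. Altogether $\sup_Iu-\av_Iu\le(3+2+189)\,t|F(\ze_t)|$.
\end{proof}

For $T>0$ consider the $F_\sigma$ set
\[
S_T:=\big\{\ze\in\Gamma:\ |F(\ze_t)|\ge T\ \text{ for some }\ 0<t\le\min(d,1/T)\big\}.
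\]

\begin{lemma}\label{l:cover}
Every $\ze\in S_T$ is the midpoint of an open arc $I\subset\Gamma$ of length at most $d$ such that
\begin{equation}\label{eq:goodarc}
\av_I|F|^{-1/3}\le CT^{-1/3}\qquad\text{and}\qquad\sup_Iu\le\av_Iu+200.
\end{equation}
Moreover, for every $\tau>0$,
\begin{equation}\label{eq:weak}
\int_{S_T\cap\{|F|<\tau\}}W\,|dz|\le C\Big(\frac\tau T\Big)^{1/3}\int_\Gamma W\,|dz|.
\end{equation}
\end{lemma}

\begin{proof}
Take $t$ as in the definition of $S_T$. If $t|F(\ze_t)|>1$, then by continuity there is $0<t'<t$ with $t'|F(\ze_{t'})|=1$, and then $|F(\ze_{t'})|>1/t\ge T$. So we may assume that $T\le|F(\ze_t)|\le1/t$. Lemma \ref{l:local} now gives \eqref{eq:goodarc}.

On such an arc, Jensen's inequality gives $\sup_IW\le e^{200}\av_IW$. Hence
\[
\int_I|F|^{-1/3}W\,|dz|\le CT^{-1/3}\int_IW\,|dz|.
\]
A compact subset of $S_T$ is covered by finitely many of these arcs. In a minimal subcover no point lies in more than two arcs, since among three arcs with a common point one is contained in the union of the other two. Summing over the subcover and using inner regularity, we find
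\[
\int_{S_T}|F|^{-1/3}W\,|dz|\le2CT^{-1/3}\int_\Gamma W\,|dz|.
\]
This implies \eqref{eq:weak}.
\end{proof}

Taking $t=d/\sqrt{\max(1,m)}$ in \eqref{eq:crude}, we see that
\begin{equation}\label{eq:kappa}
S_{\kappa/4}=\Gamma,\qquad\text{where}\quad\kappa:=\frac{\min(m,\sqrt m)}d.
\end{equation}
Indeed, for this $t$ we have $t\le d$, $mt/d^2=\kappa$ and $t\kappa\le1$.

\section{An estimate by reflection in the tangent line}\label{sec:reflection}

We turn to the points where $\rho$ is large. For $\ze\in\Gamma$ let
\[
B_\ze:=D\big(\ze-\rho(\ze)\bnu(\ze),\ \rho(\ze)/4\big)\subset K.
\]

\begin{lemma}[Reflection estimate]\label{l:reflection}
If $\ze\in\Gamma$ and $|F(\ze)|\le2^{-17}\lambda$, then
\[
W(\ze)\le\frac{2^{11}}{\lambda\rho(\ze)}\av_{B_\ze}W.
\]
\end{lemma}

\begin{proof}
Put $K$ in standard position at $\ze$. Write $\rho:=\rho(\ze)$, $r:=\rho/4$, $B:=B_\ze=D(i\rho,r)$ and $y_j:=\Im z_j>0$. The function $u^*(z):=u(\bar z)$ is harmonic in the upper half-plane.

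First we show that $u^*$ exceeds $u(0)$ substantially on $B$. Let $g:=u^*-u^*(i\rho)$. The power series expansion of $g$ at $i\rho$ gives
\[
\av_Bg=0,\qquad\big|\av_B\big((z-i\rho)g(z)\big)\big|=\frac{r^2}4|\nabla g(i\rho)|=\frac{r^2}4|F(-i\rho)|.
\]
Therefore $\av_Bg^+=\frac12\av_B|g|\ge r|F(-i\rho)|/8$. Also $u^*(i\rho)\ge u(0)$, because $|z_j+i\rho|\ge|z_j|$ for all $j$. With Lemma \ref{l:outside} this yields
\begin{equation}\label{eq:gain}
\av_B\big(u^*-u(0)\big)^+\ge2^{-10}\lambda\rho.
\end{equation}

Next we show that little is lost on replacing $u^*$ by $u$. On $B$ we have
\[
u^*-u=q\sum_{j=1}^nb_j,\qquad b_j(z):=\log\Big|\frac{z-\bar z_j}{z-z_j}\Big|\ge0,
\]
and we claim that
\begin{equation}\label{eq:bj}
\av_Bb_j\le50\,\frac{\rho y_j}{|z_j|^2}.
\end{equation}
If $|z_j-i\rho|\ge r$, then $|z_j|\le5|z_j-i\rho|$, and the mean value property gives
\[
\av_Bb_j=b_j(i\rho)=\frac12\log\Big(1+\frac{4\rho y_j}{|z_j-i\rho|^2}\Big)\le\frac{2\rho y_j}{|z_j-i\rho|^2}\le50\,\frac{\rho y_j}{|z_j|^2}.
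\]
If $|z_j-i\rho|<r$, then
\[
\av_B\log|z-z_j|\ge\log r-\tfrac12,\qquad \av_B\log|z-\bar z_j|=\log|i\rho-\bar z_j|\le\log(9r).
\]
So $\av_Bb_j<3$, while $\rho y_j/|z_j|^2\ge(3/4)/(5/4)^2=12/25$. This proves \eqref{eq:bj}.

By \eqref{eq:turan} with $t=0$ we have $q\sum_jy_j/|z_j|^2\le|F(0)|$. Hence
\begin{equation}\label{eq:loss}
\av_B(u^*-u)\le50\rho|F(0)|\le2^{-11}\lambda\rho.
\end{equation}
Finally, almost everywhere on $B$,
\[
\frac W{W(0)}=e^{u-u(0)}\ge\big(u-u(0)\big)^+\ge\big(u^*-u(0)\big)^+-(u^*-u).
\]
Taking means and using \eqref{eq:gain} and \eqref{eq:loss}, we get $\av_BW\ge2^{-11}\lambda\rho\,W(0)$.
\end{proof}

\begin{lemma}\label{l:thick}
Let $H>0$ and $E:=\{\ze\in\Gamma:\ |F(\ze)|\le2^{-17}\lambda,\ \rho(\ze)>H\}$. Then
\[
\int_EW\,|d\ze|\le\frac C{\lambda H}\int_\Gamma W\,|d\ze|.
\]
\end{lemma}

\begin{proof}
Let $s$ be as in Claim \ref{cl:parallel}, and let $\ze\in E$, $z\in B_\ze$. The disk concentric with $B_\ze$ and of twice its radius lies in $K$. Therefore
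\[
\frac H4<\frac{\rho(\ze)}4\le s(z)\le|z-\ze|\le\frac54\rho(\ze)\le5s(z).
\]
In particular $\rho(\ze)^{-3}\le2s(z)^{-3}$. As $B_\ze$ has area $\pi\rho(\ze)^2/16$, Lemma \ref{l:reflection} gives
\[
W(\ze)\le\frac C\lambda\int_{\{z\,:\,s(z)>H/4,\ |z-\ze|\le5s(z)\}}\frac{W(z)}{s(z)^3}\,dA(z).
\]
Integrate over $\ze\in E$ and change the order of integration. By Claim \ref{cl:length}, for fixed $z$ the points $\ze\in\Gamma$ with $|z-\ze|\le5s(z)$ form a set of length at most $10\pi s(z)$. Thus
\[
\int_EW\,|d\ze|\le\frac C\lambda\int_{\{s>H/4\}}\frac W{s^2}\,dA,
\]
and Claim \ref{cl:parallel} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:distr}}\label{sec:proofs}

For $0<q<\infty$ let $\mu$ be the probability measure $|p|^q|dz|/\|p\|_q^q$ on $\Gamma$. Then
\begin{equation}\label{eq:Mq}
M_q(p)=\Big(\int|p'/p|^q\,d\mu\Big)^{1/q}.
\end{equation}

\subsection{Proof of Theorem \ref{th:distr}}
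Assume (S) first. Let $0<\ep\le2^{-20}$ and $T:=\ep^{1/4}\lambda$, so that $T\le\lambda/32$. If $\rho(\ze)\le1/T$, then $\ze\in S_T$ by Lemma \ref{l:outside}. Hence \eqref{eq:weak} gives
\[
\mu\{|F|<\ep\lambda,\ \rho\le1/T\}\le C(\ep\lambda/T)^{1/3}=C\ep^{1/4}.
\]
Lemma \ref{l:thick} with $H=1/T$ gives
\[
\mu\{|F|<\ep\lambda,\ \rho>1/T\}\le CT/\lambda=C\ep^{1/4}.
\]
Further, $\mu\{|F|<\ep\kappa\}\le C\ep^{1/3}$ by \eqref{eq:weak} and \eqref{eq:kappa}. Consequently
\[
\mu\{|F|<\ep\max(\lambda,\kappa)\}\le C\ep^{1/4}.
\]
For $\ep>2^{-20}$ this is trivial once $C\ge32$. Since $F=qp'/p$ and $q\Lambda_{n,q}=\lambda+\kappa\le2\max(\lambda,\kappa)$, the theorem follows under (S).

In general, take convex domains $K_j\to K$ with $C^\infty$ boundary and $K\subset\intt K_j$. Then (S) holds for $K_j$ and $p$, and $\Lambda_{n,q}(K)\le2\Lambda_{n,q}(K_j)$ for large $j$. The set $U:=\{z\in\CC:|p'(z)|<\ep\Lambda_{n,q}(K)|p(z)|\}$ is open. So weak convergence yields
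\[
\int_{\Gamma\cap U}|p|^q|dz|\le\liminf_{j\to\infty}\int_{\partial K_j\cap U}|p|^q|dz|\le C(2\ep)^{1/4}\int_\Gamma|p|^q|dz|.
\]
This proves Theorem \ref{th:distr}.\qed

\subsection{The lower estimate in Theorem \ref{th:main}}
Let $0<q<\infty$ and $p\in\PK$. By Theorem \ref{th:distr},
\[
\int\log^+\frac{\Lambda_{n,q}}{|p'/p|}\,d\mu=\int_0^\infty\mu\{|p'/p|<e^{-x}\Lambda_{n,q}\}\,dx\le4C.
\]
So \eqref{eq:Mq} and Jensen's inequality give
\begin{equation}\label{eq:lower1}
M_q(p)\ge\exp\int\log|p'/p|\,d\mu\ge e^{-4C}\Lambda_{n,q}.
\end{equation}
This proves the Conjecture, and also the full lower estimate for $q\le1$. For $1<q<\infty$ it remains to show that
\begin{equation}\label{eq:lower2}
M_q(p)\ge c\sqrt n/d.
\end{equation}

By the same approximation we may assume (S). We apply Lemma \ref{l:cover} and \eqref{eq:kappa} with the exponent $1$ in place of $q$, that is, with $u=\log|p|$, $F=p'/p$ and $T=\sqrt n/(4d)$. We obtain a finite cover of $\Gamma$, of multiplicity at most two, by arcs $I$ satisfying \eqref{eq:goodarc}. On each of them
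\[
\av_I\log|F|\ge-3\log\av_I|F|^{-1/3}\ge\log T-C,
\]
and hence
\[
\av_I\log|p'|=\av_I\log|F|+\av_Iu\ge\log\big(cT\sup_I|p|\big).
\]
Jensen's inequality now gives $\int_I|p'|^q|dz|\ge(cT)^q\int_I|p|^q|dz|$. Summing over the cover, we get $2\|p'\|_q^q\ge(cT)^q\|p\|_q^q$. As $2^{1/q}\le2$, this is \eqref{eq:lower2}.

The constants in \eqref{eq:lower1} and \eqref{eq:lower2} are absolute. So the case $q=\infty$ follows by letting $q\to\infty$ with $p$ fixed.

\subsection{The upper estimate in Theorem \ref{th:main}}
We use the test polynomials that serve for the maximum norm in \cite{Rev,Kom25}, and which go back to Tur\'an's example for the interval.

After a similarity we may assume that $d=2$ and $\pm1\in K$. Then every $z=x+iy\in K$ has $|x|\le1$ and $|y|\le w$, since the triangle with vertices $-1,1,z$ has minimal width $|y|$ (this is \cite[Lemma 1]{GGR}). Let $0<q<\infty$, and put
\[
a:=\min(q,1),\qquad r:=\max(q,1),\qquad N:=na,\qquad\eta:=w+N^{-1/2}.
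\]
Then $q=ar$ and $\Lambda_{n,a}\ge\frac n4\min(1,\eta)$. So it suffices to find $p\in\PK$ with $M_q(p)\le Cn\min(1,\eta)$. The polynomial will be the same for all $q\ge1$, so that the case $q=\infty$ follows in the limit.

\medskip
\emph{Case I: $\eta>1/8$.} Take $p=(z-1)^n$, and let $\sigma$ be the normalized arc length on $\Gamma$. By Chebyshev's integral inequality,
\[
\int|z-1|^{nq}\,d\sigma\ge\int|z-1|^{(n-1)q}\,d\sigma\int|z-1|^q\,d\sigma.
\]
Jensen's inequality and Claim \ref{cl:length} then give
\[
M_q(p)\le n\Big(\int|z-1|^q\,d\sigma\Big)^{-1/q}\le n\exp\int\log^+\frac1{|z-1|}\,d\sigma\le e^{\pi/2}n.
\]

\medskip
\emph{Case II: $\eta\le1/8$.} Now $w\le1/8$ and $N\ge64$. Write $n=2k+\delta$ with $\delta\in\{0,1\}$, and take $p=(z^2-1)^k(z-1)^\delta$. With $g:=|z^2-1|$ we have, on $\Gamma\setminus\{\pm1\}$,
\begin{gather*}
\Big|\frac{p'}p\Big|=\frac{|nz+\delta|}g\le\frac{n(|x|+\eta)}g,\\
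(1-x^2)^2\le g^2=(1-x^2)^2+2y^2(1+x^2)+y^4\le1-x^2+5w^2.
\end{gather*}
If $|x|\le4\eta$, then $g\ge3/4$, and so $|p'/p|\le7n\eta$. If $|x|>4\eta$, then $g^2\le1-x^2/2$, and so $g\le e^{-x^2/4}$. Since $ka-1\ge(N-3)/2\ge N/4$ and $|z-1|\le2$, in the latter range
\[
\Big|\frac{p'}p\Big|\,|p|^a\le\frac52\,n|x|\,g^{ka-1}\le\frac52\,n|x|\,e^{-Nx^2/16}\le7n\eta\,e^{-Nx^2/32}.
\]
In the last step we used $|x|e^{-Nx^2/32}\le4/\sqrt{eN}$. Raising to the power $r\ge1$ and integrating, we obtain
\begin{equation}\label{eq:upper}
\int|p'/p|^r\,d\mu\le(7n\eta)^r\Big(1+\frac1{\|p\|_q^q}\int_\Gamma e^{-Nx^2/32}\,|dz|\Big).
\end{equation}

The upper part of $\Gamma$ is the graph of a concave function from $[-1,1]$ to $[0,w]$. Its slope is at most $2w<1$ in modulus for $|x|\le1/2$, and the same holds for the lower part. As $|\Gamma|\le4\pi$, it follows that
\[
\int_\Gamma e^{-Nx^2/32}\,|dz|\le2\sqrt2\int_{-\infty}^\infty e^{-Nx^2/32}\,dx+4\pi e^{-N/128}\le\frac C{\sqrt N}.
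\]
On the other hand, for $|x|\le N^{-1/2}$ we have $|p|^a\ge\frac78(1-1/N)^{N/2}\ge\frac14$. Hence $\|p\|_q^q\ge4^{-r}N^{-1/2}$. Since $q\le r$, \eqref{eq:Mq} and \eqref{eq:upper} give
\[
M_q(p)\le\Big(\int|p'/p|^r\,d\mu\Big)^{1/r}\le7n\eta\,(1+4^rC)^{1/r}\le28(1+C)\,n\eta.
\]
This completes the proof of Theorem \ref{th:main}.\qed

\section{Concluding remarks}\label{sec:conclusion}

Theorem \ref{th:main} locates the degree at which a thin domain stops behaving like a segment. For $1\le q\le\infty$, the factor $M_{n,q}(K)$ is comparable to $\sqrt n/d$ when $n\le(d/w)^2$, and to $wn/d^2$ when $n\ge(d/w)^2$. For every $q>0$, the conclusion of Theorem \ref{oth:upper} holds with an absolute constant as soon as $n\ge(d/w)^2/\min(q,1)$.

Since the constants do not depend on $q$, we may also let $q\to0$ in \eqref{eq:lower1} and in Case I above, whose bound is valid for every $\eta$. The width then disappears from the answer. For the interval, this limiting problem was studied by Komarov \cite{Kom21}.

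\begin{corollary}
For all $K$ and $n\ge1$,
\[
c\,\frac nd\le\inf_{p\in\PK}\exp\Big(\frac1{|\Gamma|}\int_\Gamma\log\Big|\frac{p'}p\Big|\,|dz|\Big)\le C\,\frac nd.
\]
\end{corollary}

By the Gauss--Lucas theorem the zeros of the derivatives stay in $K$, so the lower estimate can be iterated.

\begin{corollary}
For all $K$, $0<q\le\infty$, $1\le k\le n$ and $p\in\PK$,
\[
\|p^{(k)}\|_q\ge\Big(\frac{cw}{d^2}\Big)^k\frac{n!}{(n-k)!}\,\|p\|_q.
\]
\end{corollary}

Our method does not give the best values of the absolute constants in Theorem \ref{th:main}, and we do not claim that the exponent $1/4$ in Theorem \ref{th:distr} is optimal.

\end{document}
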